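\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcO}{\tilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}

\title{Simpler quantum and classical SDP approximations\\ for quadratic binary optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classical and quantum runtime bounds of Brand\~ao, Kueng and Stilck Fran\c{c}a for the semidefinite relaxation of quadratic binary optimization. The proof analyzes Lindsey's noncommutative matrix scaling iteration through a single trace invariant. It needs no binary search, separation oracles or entropy inequalities. The iteration only looks at the diagonal of a matrix exponential, which a Gaussian sketch supplies in nearly linear time. This removes quantum Gibbs sampling, Hamiltonian simulation and quantum RAM as well. Both bounds improve in the process.
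\end{abstract}

\section{Introduction}

Let $A$ be a real symmetric $n\times n$ matrix. Maximizing $\langle x|A|x\rangle$ over $x\in\{\pm1\}^n$ includes \textsc{MaxCut} and the computation of the $\infty\to1$ norm as special cases. The standard approximation algorithms \cite{GW,AN} round a solution of the semidefinite program (SDP)
\begin{equation}\label{eq:sdp}
\OPT=\max\left\{\tr(AX):\ X\geq0,\ X_{ii}=1\text{ for all }i\right\}\qquad(\textsc{MaxQP SDP}).
\end{equation}
Inequalities between matrices refer to the positive semidefinite (psd) order. We call $X$ an \emph{$\epsilon$-solution} if it is exactly feasible and $\tr(AX)\geq\OPT-\epsilon n\|A\|$, where $\|A\|$ is the operator norm.

Suppose that $A$ has at most $s$ nonzero entries per column. The main theorem of Brand\~ao, Kueng and Stilck Fran\c{c}a \cite[Theorem~1]{BKF} bounds the time needed to reach this accuracy by
\begin{equation}\label{eq:old}
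\tcO\left(\min\{n^2s,n^\omega\}\,\epsilon^{-12}\right)
\quad\text{and}\quad
\tcO\left(n^{1.5}s^{0.5+o(1)}\epsilon^{-28+o(1)}e^{1.6\sqrt{12\log(1/\epsilon)}}\right)
\end{equation}
on a classical and a quantum computer, respectively, where multiplying two $n\times n$ matrices costs $\cO(n^\omega)$. Their classical algorithm writes down an $\epsilon$-solution. Their quantum algorithm returns a state $\rho$ for which $n\rho$ is within $\cO(\epsilon n)$ of an $\epsilon$-solution in trace norm. It also returns the objective value and a classical description of a Hamiltonian $H$ whose Gibbs state $\rho_H=e^{-H}/\tr e^{-H}$ has the same property.

We reprove this theorem from three observations. First, if $H$ differs from $-\beta A$ by a diagonal matrix and $\beta$ is large, then $e^{-H}$ is nearly optimal among psd matrices with the same diagonal. So it is enough to bring the diagonal close to one. Second, a Sinkhorn-type update due to Lindsey \cite{Lindsey} does this quickly, because it decreases $\tr H$ and cannot make it negative. Third, the update only needs the row norms of $e^{-H/2}$, and these can be estimated by a random projection, as in \cite{AK}.

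Throughout, $\tcO(\cdot)$ in our own bounds hides only powers of $\log(n/\epsilon)$. We use the cost model of \cite{BKF}. The entries of $A/\|A\|$ and the positions of the nonzero ones can be queried at unit cost.\footnote{Knowing $\|A\|$ is inessential, since an upper bound within a constant factor is enough. For $m=\lceil\log (en)\rceil$, the Frobenius norm obeys $\|A\|\leq\|A^m\|_F^{1/m}\leq\sqrt e\,\|A\|$. It can be computed with $m$ multiplications by $A$, or estimated within a factor of two in time $\tcO(ns)$ by the sketch of Section~\ref{sec:quantum}.} Classical work is counted in elementary operations on real numbers, including Gaussian sampling for randomized algorithms. Quantum runtime counts queries, gates and classical work together.

\begin{bigthm}[Runtime]\label{thm:main}
Let $A$ be a real symmetric $n\times n$ matrix with column sparsity $s\geq1$, and let $0<\epsilon\leq1$.
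\begin{enumerate}
\item[(a)] A deterministic classical algorithm finds an $\epsilon$-solution of \eqref{eq:sdp} in time $\tcO(\min\{n^2s,n^\omega\}\,\epsilon^{-6})$.
\item[(b)] A quantum algorithm with runtime $\tcO(ns\,\epsilon^{-10})$ outputs a state $\rho$, a classical description of a Hamiltonian $H=aA/\|A\|+D$ with $D$ diagonal, and a number $v$. With probability at least $1-1/n$, both $n\rho$ and $n\rho_H$ are within $\epsilon n$ of an $\epsilon$-solution in trace norm, and $|v-\OPT|\leq\epsilon n\|A\|$.
\end{enumerate}
\end{bigthm}

Since $ns\leq n^{1.5}s^{0.5}$, this implies both bounds in \eqref{eq:old}, with the same outputs. The algorithm in (b) is classical except for one step, which loads a known vector into qubits. The rounding guarantee of \cite[Theorem~2]{BKF} also carries over to our Hamiltonian.

\begin{bigthm}[Rounding]\label{thm:rounding}
Given $H$ from a successful run in Theorem~\ref{thm:main}(b), one can sample $x\in\{\pm1\}^n$ in classical time $\tcO(ns\,\epsilon^{-3})$ such that
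\[
\E\langle x|A|x\rangle\geq\gamma\,\OPT-\epsilon n\|A\|.
\]
Here $\gamma=2/\pi$ if $A\geq0$, and $\gamma=4/\pi-1$ if $A=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$.
\end{bigthm}

\section{Detailed summary of results}

From now on we rescale so that $\|A\|\leq1$. Logarithms are natural. We write $\|\cdot\|_{tr}$ and $\|\cdot\|_F$ for the trace and Frobenius norms, and freely use the H\"older inequalities $|\tr(AM)|\leq\|M\|_{tr}$ and $\|MN\|_{tr}\leq\|M\|_F\|N\|_F$. The parameters are
\[
\beta=\frac{\log(en)}{\epsilon},\qquad T=\frac{2\beta}{\epsilon^2},\qquad R=2\beta+T\log(en).
\]
Both $T$ and $R$ are $\tcO(\epsilon^{-3})$.

\subsection{Meta-algorithm for scaling the diagonal}

Algorithm~\ref{alg:scaling} is the iteration of \cite[Sec.~4.1]{Lindsey}, supplied with a starting point and a stopping rule. It leaves open how the estimates $q_i$ are obtained.

\begin{algorithm}[H]
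\caption{\textit{Diagonal scaling for the \textsc{MaxQP SDP}}}\label{alg:scaling}
\begin{algorithmic}[1]
\State $H\gets\beta(I-A)$
\Loop
\State find $q_1,\ldots,q_n$ with $p_i\leq q_i\leq e^{\epsilon^2}p_i$, where $p_i=(e^{-H})_{ii}$ \label{line:estimate}
\State \textbf{if} $\sum_i\log q_i\geq-\epsilon^2n$ \textbf{then return} $H$
\State $H\gets H+\operatorname{diag}(\log q_1,\ldots,\log q_n)$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{thm}[Convergence]\label{thm:convergence}
Algorithm~\ref{alg:scaling} makes at most $T$ updates, and every iterate obeys $\|H\|\leq R$. For the returned $H$, the matrix $W=e^{-H}$ satisfies
\begin{equation}\label{eq:balanced}
\tr W\leq n\qquad\text{and}\qquad\sum_i\log W_{ii}\geq-2\epsilon^2n.
\end{equation}
\end{thm}

Thus the diagonal of $W$ has arithmetic mean at most one and geometric mean almost one. This is all we need in order to restore feasibility. For a psd matrix $M$ with positive diagonal, define the feasible point $\widehat M$ by
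\[
\widehat M_{ij}=M_{ij}/\sqrt{M_{ii}M_{jj}}.
\]

\begin{prop}[Stability]\label{prop:stability}
Let $M\geq0$ have positive diagonal and let $\eta\geq0$. If $\tr M\leq n$ and $\sum_i\log M_{ii}\geq-\eta^2n$, then $\|M-\widehat M\|_{tr}\leq2\eta n$.
\end{prop}

The algorithm never evaluates the objective function. Nevertheless, its output has nearly the optimal value.

\begin{prop}[Optimality]\label{prop:optimality}
The matrix $W$ of Theorem~\ref{thm:convergence} satisfies $\tr(AW)\geq\OPT-4\epsilon n$.
\end{prop}

\subsection{Classical and quantum solvers}

It remains to implement line~\ref{line:estimate}. We replace $e^{-H/2}$ by a polynomial $S$ in $H$ of degree $\cO(R)$. The classical solver computes $S^2$ in full.

\begin{cor}[Classical runtime]\label{cor:classical}
A feasible $X$ with $\tr(AX)\geq\OPT-8\epsilon n$ can be computed deterministically in time $\tcO(\min\{n^2s,n^\omega\}\,\epsilon^{-6})$.
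\end{cor}

The quantum solver only applies $S$ to $\tcO(\epsilon^{-4})$ Gaussian vectors per round.

\begin{cor}[Quantum runtime]\label{cor:quantum}
In time $\tcO(ns\,\epsilon^{-10})$ one can produce a Hamiltonian $H=-\beta A+D$ with $D$ diagonal, a quantum state $\rho$ and a number $v$ such that, with probability at least $1-1/n$,
\[
\|n\rho_H-X\|_{tr}\leq8\epsilon n,\qquad\|n\rho-X\|_{tr}\leq10\epsilon n,\qquad|v-\OPT|\leq13\epsilon n
\]
for some feasible $X$ with $\tr(AX)\geq\OPT-8\epsilon n$.
\end{cor}

Theorem~\ref{thm:main} follows by applying the two corollaries to $A/\|A\|$ with accuracy $\epsilon/13$.

\subsection{Comparison to existing work}

\subsubsection{Proofs based on Hamiltonian Updates}

The algorithm of \cite{BKF}, called Hamiltonian Updates, is a form of mirror descent for general convex feasibility problems. Table~\ref{tab:comparison} lists the steps of its analysis and what replaces each of them here. Augustino et al.\ \cite{ANTZ} add iterative refinement, Henze et al.\ \cite{Henze} sharpen the rounding analysis and the quantum subroutines, and Nannicini \cite[Sec.~8.4]{Nannicini} gives a textbook account. All three retain mirror descent and quantum Gibbs states. Our aim is a short proof, and we do not claim the best known dependence on $\epsilon$.

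\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{6.4cm}|p{4.9cm}|}
\hline
\textbf{Step}&\textbf{Proof in \cite{BKF}}&\textbf{This proof}\\\hline
Objective&binary search, separation oracles&the inequality \eqref{eq:compare}\\\hline
Convergence&relative entropy, Peierls--Bogoliubov, continuity of Gibbs states&$\tr H\geq0$, by Golden--Thompson\\\hline
Feasibility&deleting bad rows, a norm compression inequality, mixing with the identity&normalizing rows, Cauchy--Schwarz\\\hline
Classical solver&Taylor polynomial&Taylor polynomial\\\hline
Quantum solver&Gibbs sampling, splitting formulas, sparse Hamiltonian simulation, quantum RAM, phase estimation&the same polynomial on Gaussian vectors, loading one known vector\\\hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:comparison}
\end{table}

\subsubsection{Matrix scaling}

The closest earlier works are by Lindsey \cite{Lindsey} and by Cai and Lindsey \cite{CL}. Lindsey introduced the update in Algorithm~\ref{alg:scaling}, implemented it with a Gaussian sketch, and used the Golden--Thompson inequality to show that the exact update improves a dual objective. He did not bound the number of steps. Ji \cite{Ji} studied a related quantum iterative scaling algorithm.

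Cai and Lindsey prove a bound of $\tcO(\epsilon^{-3})$ steps for a different iteration, non-Euclidean gradient ascent, using strong convexity of the von Neumann entropy. Our proof of Proposition~\ref{prop:optimality} moves an optimizer to the diagonal of the current iterate. This device appears in \cite[Theorem~29]{CL} and, for optimal transport, in \cite{AWR}. The feasibility correction in \cite[Corollary~46]{CL} is measured in the largest absolute row sum of $A$. That norm can exceed $\|A\|$ by a factor of $\sqrt s$, so the bound does not give the accuracy required in Theorem~\ref{thm:main}.

Our contribution is the step count in Theorem~\ref{thm:convergence}, together with the observation that the quantity $\sum_i\log p_i$, which measures progress, also controls the trace distance to a feasible point. The counting argument is modelled on analyses of the ordinary Sinkhorn algorithm \cite{LSW,AWR}. The factorization in the proof of Proposition~\ref{prop:stability} is a standard way to bound trace distance by Bures distance; compare \cite{FvdG}. The map $M\mapsto\widehat M$ also occurs in the rounding analysis of \cite{BKF}.

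\subsubsection{Sketching matrix exponentials}

Applying $e^{-H/2}$ to random vectors goes back to Arora and Kale \cite{AK}. Lee and Padmanabhan \cite{LP} use it to solve SDPs with diagonal constraints in time $\tcO(ns\,\epsilon^{-3.5})$, with error $\epsilon\sum_{i,j}|A_{ij}|$. This too can exceed $\epsilon n\|A\|$ by a factor of $\sqrt s$. Sketching is set aside in \cite[Appendix~C]{BKF}, because entrywise estimates only determine the objective up to that error. The issue does not arise for Algorithm~\ref{alg:scaling}.

Recently, Brand\~ao, Dalzell, Gily\'en and Vasconcelos \cite{BDGV} used random vectors in the same way to estimate general Gibbs expectation values classically. Such estimators could also be inserted into Hamiltonian Updates. We therefore claim no novelty for the idea of replacing quantum Gibbs sampling by a sketch.

\section{Technical details and proofs}

\subsection{Proof of Theorem~\ref{thm:convergence}}

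\begin{fact}[Golden--Thompson {\cite[Sec.~IX.3]{Bhatia}}]\label{fact:GT}
Real symmetric matrices $K,L$ of the same size obey $\tr e^{K+L}\leq\tr(e^Ke^L)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
We claim that every iterate satisfies $\tr e^{-H}\leq n$. This holds at the start, when $0\leq H\leq2\beta I$. It survives an update, because with $Q=\operatorname{diag}(q_1,\ldots,q_n)$, Fact~\ref{fact:GT} gives
\[
\tr e^{-H-\log Q}\leq\tr\left(e^{-H}Q^{-1}\right)=\sum_i\frac{p_i}{q_i}\leq n.
\]
Applying $x\geq1-e^{-x}$ to the eigenvalues, we get $\tr H\geq n-\tr e^{-H}\geq0$. But $\tr H$ is initially at most $2\beta n$, and each update lowers it by more than $\epsilon^2n$. Hence there are at most $T$ updates. When the algorithm stops, $\sum_i\log p_i\geq\sum_i\log q_i-\epsilon^2n\geq-2\epsilon^2n$, which proves \eqref{eq:balanced}.

The claim also gives $H\geq-\log(n)I$ and $q_i\leq en$. By the latter, an update raises the largest eigenvalue of $H$ by at most $\log(en)$. So $\|H\|\leq R$ throughout.
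\end{proof}

\subsection{Stability and optimality}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Write $M=UU^T$, and obtain $V$ by scaling each row of $U$ to unit length. Then $\widehat M=VV^T$ and $\|U\|_F,\|V\|_F\leq\sqrt n$. Using $\sum_iM_{ii}\leq n$ and then $1-x\leq-\log x$,
\[
\|U-V\|_F^2=\sum_i\left(\sqrt{M_{ii}}-1\right)^2\leq2\sum_i\left(1-\sqrt{M_{ii}}\right)\leq-\sum_i\log M_{ii}\leq\eta^2n.
\]
Therefore $M-\widehat M=U(U-V)^T+(U-V)V^T$ has trace norm at most $2\eta n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimality}]
Let $X^*$ be optimal for \eqref{eq:sdp} and put $Z_{ij}=\sqrt{W_{ii}W_{jj}}\,X^*_{ij}$. Then $Z$ is psd, has the same diagonal as $W$, and $\widehat Z=X^*$. By \eqref{eq:balanced} and Proposition~\ref{prop:stability}, $\|Z-X^*\|_{tr}\leq3\epsilon n$, so $\tr(AZ)\geq\OPT-3\epsilon n$.

The matrix $H+\beta A$ is diagonal, while $Z-W$ has zero diagonal. Their product has trace zero, and so
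\begin{equation}\label{eq:compare}
\beta\tr\big(A(Z-W)\big)=\tr\left(He^{-H}\right)-\tr(HZ)\leq n+n\log n=\beta\epsilon n.
\end{equation}
Here we bounded the first term using $xe^{-x}\leq1$, and the second using $H\geq-\log(n)I$ and $\tr Z\leq n$. Hence $\tr(AW)\geq\tr(AZ)-\epsilon n\geq\OPT-4\epsilon n$.
\end{proof}

\subsection{The classical solver}\label{sec:classical}

Put $u=\epsilon^2/10$, so that $\frac{1+u}{1-u}\leq e^{2u/(1-u)}\leq e^{\epsilon^2/4}$. Let $t(x)$ consist of the first $l=\lceil eR+\log_2(1/u)\rceil=\tcO(\epsilon^{-3})$ terms of the Taylor series of $e^{-x/2}$. For $|x|\leq R$, the Lagrange remainder formula and $l!\geq(l/e)^l$ give
\[
\left|e^{x/2}t(x)-1\right|\leq e^{R/2}\frac{(R/2)^l}{l!}\leq e^{R/2}2^{-l}\leq u.
\]
For every iterate $H$, the symmetric matrix $S=t(H)/(1+u)$ therefore satisfies
\begin{equation}\label{eq:sandwich}
e^{-\epsilon^2/2}e^{-H}\leq S^2\leq e^{-H}.
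\end{equation}
Multiplying by $S$ takes at most $l$ multiplications by $H$, which has at most $n(s+1)$ nonzero entries.

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
In each round, compute $S^2$ by applying $S$ twice to $I$. This takes time $\cO(l\min\{n^2s,n^\omega\})$. By \eqref{eq:sandwich}, the numbers $q_i=e^{\epsilon^2/2}(S^2)_{ii}$ are valid in line~\ref{line:estimate}. There are at most $T+1$ rounds, which gives the runtime.

After the last round, output the feasible point $X=\widehat{S^2}$. By \eqref{eq:balanced} and \eqref{eq:sandwich}, Proposition~\ref{prop:stability} applies to $S^2$ with $\eta^2=5\epsilon^2/2$, and $\|W-S^2\|_{tr}=\tr(W-S^2)\leq\epsilon^2n/2$. Since $\sqrt{10}+\frac12\leq4$,
\begin{equation}\label{eq:close}
\|S^2-X\|_{tr}\leq4\epsilon n\qquad\text{and}\qquad\|W-X\|_{tr}\leq4\epsilon n.
\end{equation}
Proposition~\ref{prop:optimality} now gives $\tr(AX)\geq\OPT-8\epsilon n$.
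\end{proof}

The second paragraph of this proof does not depend on how the $q_i$ were found. We use the same $X$ below, without computing it.

\subsection{The quantum solver}\label{sec:quantum}

We need two more textbook facts.

\begin{fact}[{\cite[Example~2.11]{Wainwright}}]\label{fact:chi}
The average $\xi$ of the squares of $k$ independent standard Gaussians has mean $1$ and variance $2/k$, and $\Pr[|\xi-1|\geq u]\leq2e^{-ku^2/8}$ for $0<u<1$.
\end{fact}

\begin{fact}[{\cite{MVBS}}]\label{fact:load}
Given the entries of a unit vector in $\mathbb R^N$, one can construct in time $\tcO(N)$ a circuit of $\tcO(N)$ one- and two-qubit gates that prepares it.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
Read $A$ into classical memory with $\cO(ns)$ queries. Let $k=\lceil8u^{-2}\log(4n^2(T+1))\rceil=\tcO(\epsilon^{-4})$. A \emph{sketch} is a matrix $Y=SG$, where $G$ is a fresh $n\times k$ matrix of independent $\mathcal N(0,1/k)$ entries. It can be computed in time $\cO(nslk)=\tcO(ns\,\epsilon^{-7})$. We have $\E\,YY^T=S^2$, and the squared norm $r_i$ of the $i$-th row of $Y$ is distributed as $(S^2)_{ii}\,\xi$. We will use $\tcO(\epsilon^{-3})$ sketches, and they dominate the runtime.

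\emph{The Hamiltonian.} Run Algorithm~\ref{alg:scaling} for at most $T+1$ rounds, with one sketch per round and $q_i=e^{\epsilon^2/2}r_i/(1-u)$. By Fact~\ref{fact:chi} and a union bound, with probability at least $1-1/(2n)$ every ratio $r_i/(S^2)_{ii}$ in every round lies in $[1-u,1+u]$. In that case \eqref{eq:sandwich} shows, round by round, that $p_i\leq q_i\leq e^{\epsilon^2}p_i$. So the algorithm returns a Hamiltonian $H$ for which \eqref{eq:close} holds. Fix this $H$ and the associated $S$ and $X$.

\emph{The state.} Take a new sketch, prepare $\|Y\|_F^{-1}\sum_{i,j}Y_{ij}|i\rangle|j\rangle$ by Fact~\ref{fact:load}, and discard the second register and the sketch. This leaves the state $\rho=\E\left[YY^T/\|Y\|_F^2\right]$. With $\tau=\tr S^2\leq n$, the triangle inequality gives
\[
\|\tau\rho-S^2\|_{tr}\leq\E\left|\tau-\|Y\|_F^2\right|\leq\sum_i\E\left|(S^2)_{ii}-r_i\right|\leq\tau\sqrt{2/k}\leq\epsilon n.
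\]
Hence $\|\tau\rho-X\|_{tr}\leq5\epsilon n$. Rescaling a nonzero psd matrix $M$ to have trace $n$ moves it by $|n-\tr M|\leq\|X-M\|_{tr}$, so it at most doubles the distance to $X$. Taking $M=W$ and $M=\tau\rho$ gives the bounds for $n\rho_H$ and $n\rho$.

\emph{The value.} For a new sketch, $\tr(Y^TAY)$ has mean $\tr(AS^2)$, which is within $12\epsilon n$ of $\OPT$ by \eqref{eq:close}. Its variance is $2\|SAS\|_F^2/k\leq2\tau^2/k\leq\epsilon^2n^2/4$. By Chebyshev's inequality it is within $\epsilon n$ of its mean with probability at least $3/4$. Let $v$ be the median of $\cO(\log n)$ independent copies, so that the failure probability drops to $1/(2n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Randomized rounding}

Signs are unaffected by positive diagonal scaling. So rounding with $S$ is the same as rounding the feasible point $X$, and Nesterov's argument \cite{Nesterov} applies with no further error analysis.

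\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Take $S$ and $X=\widehat{S^2}$ from the run with accuracy $\epsilon/13$, so that $X$ is an $\epsilon$-solution. Draw a standard Gaussian vector $g$ and output $x=\sign(Sg)$. This takes time $\cO(nsl)$. The Gaussian vector $Sg$ has correlation matrix $X$, so Grothendieck's identity gives $\E\,x_ix_j=\frac2\pi\arcsin X_{ij}$.

The Taylor coefficients of $\arcsin z-z$ are nonnegative and sum to $\pi/2-1$. Entrywise powers of $X$ are feasible by the Schur product theorem. Hence
\[
\E\langle x|A|x\rangle=\tfrac2\pi\tr(AX)+\left(1-\tfrac2\pi\right)\tr(AX')
\]
for some feasible $X'$. If $A\geq0$, then $\tr(AX')\geq0$. In the block case, conjugation by $I\oplus(-I)$ preserves feasibility and negates the objective, so $\tr(AX')\geq-\OPT$. Both claims follow.
\end{proof}

\section{Conclusion and Outlook}

Both runtime bounds of \cite{BKF} follow from the invariant $\tr e^{-H}\leq n$. It bounds the number of updates and the norm of the Hamiltonian. Together with the stopping rule, it also bounds the distance to a feasible point and the loss in value.

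The argument is specific to diagonal constraints, whereas Hamiltonian Updates handles general convex feasibility problems. Each further copy of our state also costs time nearly linear in $ns$, so a quantum Gibbs sampler applied to $H$ may be preferable when many copies are needed. For finding $H$, it would be interesting to know whether a quantum algorithm can beat $\tcO(ns)$ on dense instances at constant accuracy.

\end{document}
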